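\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[round]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}

\title{How Far Do Ripples Reach?\\\large Exact Thresholds for Robust Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{B26} shows that a continuum of anonymous agents with altruism $\alpha$ and discount factor $\delta$ can sustain a pro-social norm against a vanishing share of bad actors when $\alpha+\delta>1$. I determine the limits of this mechanism. For every share of bad actors, one inequality describes all stationary equilibrium deviation rates. As the share vanishes it yields a threshold that also binds every Nash equilibrium of a large finite population. Exact equilibria attain this threshold if everyone observes at least one action per period. Private, payoff-irrelevant signals lower it: robust norms then exist in large finite populations, with strict incentives, if and only if $\delta>(1-\alpha)/(1-\alpha+\beta)$, where $\beta$ is the mean number of observers. With one observer, $\delta\ge1/2$ suffices for every $\alpha>0$.
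\end{abstract}

\begin{quote}
``A little leaven leaveneth the whole lump.''\hfill Galatians 5:9
\end{quote}

How many cheats can a community of strangers absorb before its members stop doing the right thing? \citet{B26} studies this question in a model without punishment. Agents care slightly about how others are treated. They contribute because a deviation would be copied by those who see it, and then by those who see them.

The main theorem of that paper concerns stationary equilibria in a continuum of agents. Write $\alpha$ for effective altruism, $\delta$ for the discount factor, and $\beta$ for the mean number of observers of an action. The theorem states that a norm can withstand a vanishing share of bad actors only if $\delta\ge1-\alpha$, and that this suffices when $\beta>(1-\alpha)/\delta$. Fragile norms, which need not withstand any bad actors, exist as soon as
\[
\delta\ge\overline\delta_\infty:=\frac{1-\alpha}{1-\alpha+\beta}.
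\]
As altruism vanishes the first threshold tends to $1$, while the second stays below $1/(1+\beta)$. This leaves three questions.
\begin{enumerate}
\item \textit{Size}: what can be sustained against a given positive share of bad actors?
\item \textit{Scope}: does the threshold survive in finite populations, where observations are correlated and equilibria may be asymmetric or non-stationary?
\item \textit{Price}: must robustness cost the extra patience between $\overline\delta_\infty$ and $1-\alpha$?
\end{enumerate}

There are three main results. First, Theorem \ref{thm:frontier} gives a necessary and sufficient condition for a deviation rate to occur in a stationary equilibrium, for all parameters and any share of bad actors. The best rule compares a discounted count of observed deviations with a cutoff.

Secondly, Theorem \ref{thm:finite} dispenses with the continuum. No Nash equilibrium of a large finite population beats the stationary threshold, or the stationary amplification of bad actors to first order. If every agent observes at least one action per period, an exact equilibrium attains both.

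Thirdly, Theorem \ref{thm:signals} shows that the extra patience is unnecessary once agents receive private signals from a device that observes nothing about play. For every $\delta>\overline\delta_\infty$, a share $\eps$ of bad actors is compatible with an expected deviation rate of $O(\eps)$ at every date. For $\delta\le\overline\delta_\infty$ nobody in a finite population ever contributes, so this range is the largest possible. The signals are an addition to Barton's model, and they make aggregate behaviour random. By the second result, some addition is unavoidable.

Section \ref{sec:model} sets out the model. Sections \ref{sec:frontier}--\ref{sec:pub} treat the continuum, Sections \ref{sec:finite} and \ref{sec:signals} treat finite populations, and Section \ref{sec:disc} discusses what remains open.

\subsection*{Related Literature}

The model and the reproduction rates are due to \citet{B26}. The constant $R_*$ below is the reproduction rate of Barton's concentrated equilibrium. Lemma 1B and Corollary 2 of that paper already identify $1/(1-R_*)$ as the least amplification along stationary equilibria that converge to a full-participation strategy. What is new here about this constant is the class of equilibria that it bounds.

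Contagion equilibria originate with \citet{K92}, and \citet{E94} restarts them by public randomization. \citet{SW20} show that commitment types destroy cooperation in large anonymous prisoner's dilemmas. \citet{HM18} sustain cooperation despite such types when agents see some of their partner's past actions, using a rule that treats two defections more harshly than one.

Several techniques are borrowed. Theorem \ref{thm:frontier} is a Neyman--Pearson argument, and its function $Q$ is a buffered probability \citep{MU18}. The equilibrium of Theorem \ref{thm:finite}(b) is belief-free \citep{EHO05}, with a linear response in the spirit of \citet{T10}. Bounding incentives by variances and likelihood ratios, as in Theorem \ref{thm:finite}(a), follows \citet{FLP98} and \citet{SW23}. The device of Theorem \ref{thm:signals} is autonomous in the sense of \citet{F86}. It combines Ellison's restarts with two other ideas. A deadline that is not commonly known need not cause unravelling \citep{N99}, and agents will spread a contagion if they believe it is already widespread \citep{DG19}.

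\section{Model}\label{sec:model}

In each period $t=0,1,\dots$ every agent contributes ($d=0$) or deviates ($d=1$). A share $\eps\in(0,1)$ are \textbf{bad actors}, who always deviate. The others are \textbf{normal}. After each period every agent privately observes $B$ actions, drawn independently and uniformly from those just taken, without learning whose they are. Sample sizes are i.i.d.\ across agents and periods, with $B\le b$ and mean $\beta>0$. The number of deviations in a sample is denoted $K$.

A \textbf{finite population} has $N$ agents, of whom a fixed set of $M=\lfloor\eps N\rfloor$ are bad actors. Draws are made with replacement from all $N$ actions. We write $X_t=\sum_jd_{j,t}$ and $\Lambda_t=X_t/N$.

\subsubsection*{Preferences}
Fix $\alpha,\delta\in(0,1)$. A normal agent $i$ maximizes the expectation of
\begin{equation}\label{eq:pref}
\sum_{t\ge0}\delta^t\,(d_{i,t}-\alpha X_t).
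\end{equation}
This is Barton's preference: contributing costs $1$, and each contribution by anyone is worth $\alpha$. In the continuum, agents apply it to the countably many actions they can influence.

\subsubsection*{Strategies}
In a finite population we allow all behaviour strategies. In the continuum we use Barton's stationary population strategies. These are distributions $\mu$ over the states of an automaton that reproduce themselves when observations are i.i.d.\ with the deviation rate $\lambda$ of $\mu$. We require mass at least $\eps$ on the state Always Deviate.

Let $J_n$ be the expected number of additional deviations that one deviation causes among its direct observers $n$ periods later. The \textbf{reproduction rate} is $R(\mu)=\sum_nJ_n$, and its discounted version is $D(\mu)=\sum_n\delta^nJ_n$. The externality $\Delta$ of an action solves $\Delta=\alpha+D(\mu)\Delta$, and both actions are optimal when $\Delta=1$. Accordingly, a stationary $\mu$ with $0<\lambda<1$ is a \textbf{perfect stationary equilibrium} (PSE) if and only if
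\begin{equation}\label{eq:pse}
D(\mu)=1-\alpha
\end{equation}
\citep[Theorem 1]{B26}. Our proofs use nothing else from that paper, and the reader may take eq.~\ref{eq:pse} as a definition. Universal deviation is always a PSE.

\begin{defn}
In the continuum, $\lambda^*(\eps)$ is the infimum of the deviation rates of PSEs. In a finite population, the \textbf{deviation rate} of an equilibrium is $\sup_t\E\Lambda_t$. \textbf{Robust norms exist} if equilibrium deviation rates can be made to vanish as $\eps\to0$, where in finite populations we first let $N\to\infty$.
\end{defn}
Barton's behavioural robustness also asks that the strategies converge. Our impossibility results do not need this.

\section{Partial Participation Equilibria}\label{sec:frontier}

\subsection{Example Equilibria}
Throughout the paper $r:=(1-\alpha)/\delta$. For the two examples, suppose $B\equiv2$ and $r<1$.

\paragraph{Imitation} A normal agent deviates with probability $qK/B$, computed from her latest sample. Then $J_1=(1-\eps)q$, which must equal $r$. Hence $\lambda=\eps+r\lambda$, and contributions survive when $\eps<1-r$.

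\paragraph{Two Strikes} A normal agent deviates with probability $q$ if both of her latest observations were deviations, and otherwise contributes. Now $\lambda=\eps+(1-\eps)q\lambda^2$ and $J_1=2(1-\eps)q\lambda=r$, so $\lambda=\eps+r\lambda/2$. This is feasible when $r/2\le\eps<1-r/2$.

For $r=0.8$, imitation fails once a fifth of agents are bad actors, yet Two Strikes works when half are. Each induced deviation has two causes, so it supplies incentives to two agents at once.

\subsection{General Stationary Equilibria}
Let $(B_n,K_n)$ be an agent's sample from $n$ periods ago. At deviation rate $\lambda$ these pairs are i.i.d., with $K_n\sim\mathrm{Bin}(B_n,\lambda)$. Define
\[
Y:=(1-\alpha)\lambda+\sum_{n\ge1}\delta^n(K_n-\lambda B_n),\qquad
Q(\lambda):=\inf_{s\ge0}\E(1-sY)^+ .
\]
For any random variable $c\in[0,1]$ and $s\ge0$ we have $c(1-sY)\le(1-sY)^+$. Therefore
\begin{equation}\label{eq:dual}
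\E[cY]\le0\quad\Longrightarrow\quad\E c\le Q(\lambda).
\end{equation}

\begin{thm}\label{thm:frontier}
A PSE with deviation rate $\lambda\in(0,1)$ exists if and only if
\begin{equation}\label{eq:frontier}
1-\lambda\le(1-\eps)\,Q(\lambda).
\end{equation}
When it exists, it can be chosen so that every agent either always deviates, or contributes exactly when $Y$ is below a common cutoff, with ties broken at random.
\end{thm}
Thus the largest share of bad actors compatible with $\lambda$ is $1-(1-\lambda)/Q(\lambda)$, whenever this is positive.

\begin{proof}
If $x$ is a Bernoulli$(\lambda)$ argument of a function $f$, independent of the other arguments, then
\begin{equation}\label{eq:score}
\E[f\mid x=1]-\E[f\mid x=0]=\frac{\E[f\cdot(x-\lambda)]}{\lambda(1-\lambda)}.
\end{equation}
Take a stationary strategy, and let $c$ be the probability that a normal agent contributes, given her past samples. Then $(1-\eps)\E c=1-\lambda$. Summing eq.~\ref{eq:score} over the observations made $n$ periods ago gives
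\[
J_n=-\frac{(1-\eps)\,\E[c\,(K_n-\lambda B_n)]}{\lambda(1-\lambda)}
=-\frac{\E[c\,(K_n-\lambda B_n)]}{\lambda\,\E c}.
\]
So eq.~\ref{eq:pse} is equivalent to $\E[cY]=0$, and necessity follows from eq.~\ref{eq:dual}.

For sufficiency we find a cutoff rule $c^*$ with $\E[c^*Y]=0$ and $\E c^*=Q(\lambda)$. If $Y\ge0$ almost surely, then $Q(\lambda)=\P(Y=0)$ and $c^*=\one\{Y\le0\}$ works. Otherwise, since $\E Y>0$, there are $y>0$ and $\xi\in[0,1]$ such that $c^*=\one\{Y<y\}+\xi\one\{Y=y\}$ has $\E[c^*Y]=0$. Then
\[
\E c^*=\E[c^*(1-Y/y)]=\E(1-Y/y)^+\ge Q(\lambda),
\]
with equality by eq.~\ref{eq:dual}.

Let a mass $(1-\lambda)/Q(\lambda)\le1-\eps$ follow $c^*$, and let the rest always deviate. The state of a follower is the value of $Y$, which can be updated recursively, together with a permanent tie-breaking bit. The resulting distribution is stationary, has deviation rate $\lambda$, and satisfies eq.~\ref{eq:pse}. Since $c^*$ is decreasing in each $K_n$, all $J_n$ are non-negative, and the externality is the convergent series $\alpha\sum_k(1-\alpha)^k=1$.
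\end{proof}

\section{Robustness}\label{sec:robust}

For $\rho\ge0$ and $m=\lfloor\rho/\beta\rfloor$, put
\[
A(\rho):=\beta(\delta+\dots+\delta^m)+(\rho-m\beta)\delta^{m+1}.
\]
This is the discounted reproduction rate obtained by placing a total reaction of $\rho$ as early as possible. It is piecewise linear and increases strictly to $\beta\delta/(1-\delta)$. Let $R_*$ solve $A(R_*)=1-\alpha$, with $R_*=\infty$ if there is no solution. If $\beta\ge1$ then $A(1)=\delta$, so $R_*<1$ means $\alpha+\delta>1$.

Our lower bounds come from the following lemma, proved in the Appendix. It does not assume stationarity, which will matter in Section \ref{sec:finite}.

\begin{lem}\label{lem:account}
Let $(B_t,K_t)_{t\ge0}$ be independent samples with deviation probabilities $\lambda_t$. Let $f_t\in[\eps,1]$ be random variables with $\E f_t=\lambda_t$ and
\begin{equation}\label{eq:ic}
\sum_{s>t}\delta^{s-t}\,\E[f_s(K_t-\lambda_tB_t)]\ge(1-\alpha)\lambda_t(1-\lambda_t)\qquad\text{for all }t.
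\end{equation}
Then for every finite $\rho\in[0,R_*]$ and every $\overline\lambda\ge\sup_t\lambda_t$,
\begin{equation}\label{eq:account}
\eps\le(1-\rho)\overline\lambda+C\overline\lambda^2,
\end{equation}
where $C$ depends only on $\rho$, $\delta$, $\beta$ and $b$.
\end{lem}

\begin{thm}\label{thm:robust}
If $R_*<1$, then $\lambda^*(\eps)=\eps/(1-R_*)+O(\eps^2)$. If $R_*>1$, then $\inf_{\eps>0}\lambda^*(\eps)>0$.
\end{thm}
\begin{proof}
In a PSE, let $f_t$ be the probability that a random agent deviates at $t$, given her past samples. By eqs.~\ref{eq:pse} and \ref{eq:score}, eq.~\ref{eq:ic} holds. Lemma \ref{lem:account} gives both lower bounds, using $\rho=R_*$ in the first case and any finite $\rho\in(1,R_*]$ in the second.

For the upper bound, set $\nu_n=1$ for $n\le m$ and $\nu_{m+1}=\rho/\beta-m$, and let $g=\max_{n\le m+1}\nu_n\one\{K_n\ge1\}$. Then $\E g\le\rho\lambda$ and $gK_n\ge\nu_nK_n$, so
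\[
\E[gY]\ge\lambda A(\rho)-\frac{b\delta}{1-\delta}\rho\lambda^2 .
\]
For a suitable $\rho=R_*+O(\lambda)$ this is at least $(1-\alpha)\lambda=\E Y$. Applying eq.~\ref{eq:dual} to $c=1-g$ gives $Q(\lambda)\ge1-\rho\lambda$. Hence eq.~\ref{eq:frontier} holds whenever $\eps\le(1-\rho)\lambda=(1-R_*)\lambda-O(\lambda^2)$.
\end{proof}

Theorem \ref{thm:frontier} also decides the boundary case when the sample size is fixed. For $\beta=1$, \citet[Proposition 6]{B26} rules out robustness within Finite Deviation strategies and leaves larger strategy spaces open.

\begin{prop}\label{prop:edge}
Suppose $B\equiv\beta$ and $\alpha+\delta=1$.
\begin{enumerate}[label=(\alph*)]
\item If $\beta=1$ and $\delta\le1/2$, then $\lambda^*(\eps)=1$ for every $\eps>0$.
\item If $\beta=1$ and $\delta>1/2$, then $\lambda^*(\eps)=\Theta(\eps^{1/k})$, where $k$ is the least integer with $\delta+\dots+\delta^k>1$.
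\item If $\beta\ge2$, then $\lambda^*(\eps)=\Theta(\eps^{1/2})$.\footnote{Robustness in this case is also asserted in Barton's Proposition 6. The approximating strategies there have a strictly concave response with slope one at $\lambda$, which appears to require a negative mass of bad actors. Our proof uses different strategies.}
\end{enumerate}
\end{prop}
The proof is in the Appendix. With a fixed sample size, then, robust stationary norms exist exactly when $\alpha+\delta>1$, or when $\alpha+\delta=1$ and either $\beta\ge2$ or $\delta>1/2$.

\section{Publicity Effects}\label{sec:pub}

Barton finds that observers beyond the first add nothing to robustness. That conclusion is specific to the limit $\eps\to0$.

\begin{prop}\label{prop:pub}
Suppose $B\equiv\beta$. For all $\alpha,\delta,\eps\in(0,1)$, we have $\lambda^*(\eps)\to\eps$ as $\beta\to\infty$.
\end{prop}
\begin{proof}
Fix $\lambda\in(\eps,1)$. By the central limit theorem, $\xi:=(1-\alpha)\lambda/\big(\delta\,\E(K_1-\beta\lambda)^+\big)$ tends to zero. The rule $g=\xi\one\{K_1>\beta\lambda\}$ has $\E[gY]\ge(1-\alpha)\lambda=\E Y$. By eq.~\ref{eq:dual}, $Q(\lambda)\ge1-\xi$, so eq.~\ref{eq:frontier} holds for large $\beta$.
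\end{proof}
With enough publicity, almost all normal agents can contribute, however impatient they are. When $\alpha+\delta<1$ these equilibria have $R(\mu)>1$, and I do not claim that they are dynamically stable.

\section{Analysis of Finite Populations}\label{sec:finite}

In a finite population an agent's observations are informative about her influence, and one action may eventually change the behaviour of everyone. Let $\lambda_N(\eps)$ be the infimum of the deviation rates of all Nash equilibria.

\begin{thm}\label{thm:finite}
\begin{enumerate}[label=(\alph*)]
\item The number $\overline\lambda=\liminf_N\lambda_N(\eps)$ satisfies eq.~\ref{eq:account} for every finite $\rho\in[0,R_*]$. So it is at least $\eps/(1-R_*)-O(\eps^2)$ if $R_*<1$, and is bounded away from zero uniformly in $\eps$ if $R_*>1$.
\item Let $\pi=\P(B\ge1)$. Whenever $r\le\pi(N-M-1)/N$, imitation is an equilibrium in which normal agents are indifferent after every history. If $r<\pi$, then $R_*=r$ and
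\[
\limsup_{N\to\infty}\lambda_N(\eps)\le\frac{\eps}{1-R_*}\qquad\text{for all }\eps<1-r/\pi.
\]
\end{enumerate}
\end{thm}
If every agent observes at least one action, the condition $r<\pi$ is just $\alpha+\delta>1$, and the two parts match.

Part (a) combines two incentive constraints. A contributor must not gain by deviating once, so her total influence is large. An observer must not gain by overlooking a deviation, so the total influence is bounded by the observer's own reaction. Together these give eq.~\ref{eq:ic}. The difficulty is that the two agents hold different beliefs, and the Appendix shows that the difference is negligible.

\begin{proof}[Proof of (b)]
Put $q=rN/\big(\pi(N-M-1)\big)\le1$. Normal agents contribute in period $0$ and after an empty sample. Otherwise they deviate with probability $qK/B$. Whatever a normal agent $i$ does after a history at date $t$,
\[
\E X_{s+1}=M+\E d_{i,s+1}+r\,\E X_s\qquad(s\ge t).
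\]
Multiply by $\delta^{s+1-t}$, sum, and use $1-\delta r=\alpha$. Her continuation payoff is
\[
\sum_{s\ge t}\delta^{s-t}\,\E[d_{i,s}-\alpha X_s]=-\E\sum_{j\ne i}d_{j,t}-\frac{\delta M}{1-\delta},
\]
which does not depend on her strategy.

On path, $\E\Lambda_{t+1}=M/N+r_N\E\Lambda_t$ with $r_N=r(N-M)/(N-M-1)\to r$. So $\E\Lambda_t\le\eps/(1-r_N)$ for all $t$ when $N$ is large. Finally, $r<\pi\le\beta$ gives $A(r)=\delta r=1-\alpha$.
\end{proof}

\section{Private Signals}\label{sec:signals}

A \textbf{device} is an exogenous random process that sends each agent a private message at the start of each period. It observes no actions or samples and has no effect on payoffs. An equilibrium is now a Nash equilibrium of the game with messages. Note that $\delta>\overline\delta_\infty$ is equivalent to $\beta\delta/(1-\delta)>1-\alpha$.

\begin{thm}\label{thm:signals}
\begin{enumerate}[label=(\alph*)]
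\item If $\delta\le\overline\delta_\infty$, then for every $N$ and every device, nobody ever contributes in equilibrium.
\item If $\delta>\overline\delta_\infty$, there are constants $C$ and $\eps_0>0$ with the following property. For every $\eps<\eps_0$ and all sufficiently large $N$, some device admits a symmetric pure equilibrium with
\[
\E\Lambda_t\le C\eps\qquad\text{for all }t.
\]
The prescribed action is strictly optimal at every history that a normal agent can reach with positive probability, including after her own departures from the strategy.
\end{enumerate}
\end{thm}
For example, with $\alpha=0.01$ and $\beta=1$, robust norms need $\delta\ge0.99$ without a device. With a device, $\delta=0.5$ is enough.

\begin{proof}[Proof of (a)]
Couple equilibrium play with the play in which normal agent $i$ always deviates, using the same messages, private randomizations and sampled identities. Let $e_t$ be the probability that she contributes at $t$ in equilibrium. Let $n_t$ be the expected number of other agents whose histories differ at the start of $t$. With $\beta'=\beta(N-1)/N$, we have $n_0=0$ and $n_{t+1}\le n_t+\beta'(n_t+e_t)$. If $e=\sum_t\delta^te_t$ is positive, then $n=\sum_t\delta^tn_t<\infty$ satisfies
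\[
n\le\frac{\beta'\delta}{1-\delta}(n+e)<(1-\alpha)(n+e).
\]
Her gain from always deviating is at least $(1-\alpha)e-\alpha n>0$, a contradiction.
\end{proof}

The strategy in part (b) is simple. The device sometimes announces an \textbf{amnesty}, and sometimes sends an \textbf{order} to deviate. For a fixed integer $L$:
\begin{quote}
Deviate if ordered to. Otherwise deviate if and only if you have seen a deviation both within the last $L$ periods and since the last amnesty you heard.
\end{quote}
The device has three features, specified in the Appendix.

\paragraph{Amnesties} These are infrequent, so an action has nearly the influence it would have under Grim Trigger. But they are never more than $L$ periods apart, so the deviations of bad actors grow only by a bounded factor.

\paragraph{Missed amnesties} An agent who knew that the deadline was near would deviate, and the norm would unravel. So some amnesties are withheld from a small secret set of agents. After a long silence, an agent concludes that she probably belongs to this set and that the deadline is far away.

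\paragraph{Collapses} An agent who strictly prefers to contribute must change her mind on seeing one deviation. So with probability proportional to $\eps$ the device orders nearly everyone to deviate. These events are rare, but they account for most deviations. An agent who sees a deviation infers that a collapse is under way, and that her own action has little influence.

\section{Discussion}\label{sec:disc}

\subsection{The Two Thresholds}
Without a device, the deviation rate of a large population at a given date is essentially known. Those who contribute and those who pass a deviation on must then agree about the value of influence. Incentives require a reproduction rate of about $R_*$ at nearly all times, and bad actors are contained only if $R_*\le1$.

With a device, seeing a deviation is news, and the two groups can disagree. The only constraint that remains is that the largest possible ripple must be worth the cost of contributing.

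\subsection{Limitations \& Open Cases}
The device in Theorem \ref{thm:signals} is tailored to $\eps$. Its constant $C$ is very large and I have not tried to optimize it. The bound is on the expected deviation rate, since almost everyone deviates during a collapse.

Three cases are not settled here. When $R_*<1$ but $\P(B\ge1)\le r$, I do not know whether exact Nash equilibria of finite populations attain the bound of Theorem \ref{thm:finite}(a). For random sample sizes, the boundary $R_*=1$ is governed by Theorem \ref{thm:frontier}, but I have no explicit classification of it. Lastly, both finite-population constructions take the number of bad actors as known.

\appendix
\section{Supplemental Proofs}

\subsection*{Section \ref{sec:robust} Proofs}

\begin{proof}[Proof of Lemma \ref{lem:account}]
Let $\theta=\delta^{\lfloor\rho/\beta\rfloor+1}$ and $S=b\delta/(1-\delta)$. By the definition of $A$,
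\begin{equation}\label{eq:theta}
\beta\sum_{n\ge1}(\delta^n-\theta)^+=A(\rho)-\theta\rho\le1-\alpha-\theta\rho.
\end{equation}
Put $W_s=\sum_{t<s}\delta^{s-t}K_t$ and $Z_s=\sum_{t<s}\delta^{s-t}(K_t-\lambda_tB_t)$. Since $\E Z_s=0$, $Z_s\le W_s$ and $0\le f_s-\eps\le1$,
\[
\E[f_sZ_s]\le\E[(f_s-\eps)W_s]\le\theta(\lambda_s-\eps)+\E(W_s-\theta)^+.
\]

For non-negative numbers $a_j$,
\[
\Big(\sum_ja_j-\theta\Big)^+\le\sum_j(a_j-\theta)^++\frac1\theta\sum_{j<k}a_ja_k.
\]
For two terms this reduces to $(u_1+u_2-\theta)^+\le u_1u_2/\theta$ with $u_j=\min\{a_j,\theta\}$, which holds because $(\theta-u_1)(\theta-u_2)\ge0$. The general case follows by induction. Apply it to the individual observations in $W_s$, which are independent given the sample sizes:
\[
\E(W_s-\theta)^+\le\beta\sum_{t<s}(\delta^{s-t}-\theta)^+\lambda_t+\frac{S\overline\lambda}{\theta}\,b\sum_{t<s}\delta^{s-t}\lambda_t.
\]

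Now sum eq.~\ref{eq:ic} over $t<T$. The left side is $\sum_{s<T}\E[f_sZ_s]+O(1)$. Writing $x=T^{-1}\sum_{t<T}\lambda_t$ and using eq.~\ref{eq:theta}, we obtain
\[
(1-\alpha)(1-\overline\lambda)x\le\theta(x-\eps)+(1-\alpha-\theta\rho)x+S^2\overline\lambda x/\theta+O(1/T).
\]
So $\eps\le(1-\rho+C\overline\lambda)x+O(1/T)$ with $C=1/\theta+S^2/\theta^2$. Letting $T\to\infty$ shows that the bracket is positive. Since $x\le\overline\lambda$, eq.~\ref{eq:account} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:edge}]
Here $\E Y=\E[YK_1/\beta]=\delta\lambda$. Set $k=2$ in case (c). In cases (b) and (c) we show that the largest $\eps$ allowed by eq.~\ref{eq:frontier} is $\Theta(\lambda^k)$ as $\lambda\to0$.

\textbf{Necessity:} In case (c), $R_*=1$ and Lemma \ref{lem:account} gives $\eps\le C\lambda^2$.

For $\beta=1$, let $W=\sum_n\delta^nK_n$ and $y=\delta-\lambda\delta^2/(1-\delta)$, so that $y-Y=\delta-W$. We have $y>0$ for small $\lambda$, and for all $\lambda<1$ if $\delta\le1/2$. Take $s=1/y$ in the definition of $Q$. Since $W\ge\delta$ when $K_1=1$, and $\E[(1-K_1)Y]=0$,
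\[
Q(\lambda)\le\frac{\E[(1-K_1)(\delta-W)^+]}{y}=1-\lambda+\frac{\E[(1-K_1)(W-\delta)^+]}{y}.
\]
If $\delta\le1/2$, then $W\le\delta$ whenever $K_1=0$. So $Q(\lambda)\le1-\lambda$, which proves (a).

If $\delta>1/2$ and $K_1=0$, the $k-1$ most recent deviations add at most $\delta^2+\dots+\delta^k\le\delta$ to $W$. Hence
\[
(1-K_1)(W-\delta)^+\le\sum_{n_1<\dots<n_k}\delta^{n_k}K_{n_1}\cdots K_{n_k}.
\]
The right side has expectation $O(\lambda^k)$, so eq.~\ref{eq:frontier} forces $\eps=O(\lambda^k)$.

\textbf{Sufficiency:} Let $\mathcal E=\{K_1=0,\ K_2=\dots=K_{k+1}=1\}$ in case (b), and $\mathcal E=\{K_1=K_2=1\}$ in case (c). Then $\P(\mathcal E)=\Theta(\lambda^k)$, and there is $\gamma>0$ such that $Y\ge(1+\gamma)\delta$ on $\mathcal E$ for all small $\lambda$. Take
\[
c=1-(1-\xi)K_1/\beta-\tfrac12\one_{\mathcal E},\qquad\xi=\frac{(1+\gamma)\P(\mathcal E)}{2\lambda}.
\]
For small $\lambda$ we have $c\in[0,1]$ and $\E[cY]=\xi\delta\lambda-\frac12\E[Y\one_{\mathcal E}]\le0$. By eq.~\ref{eq:dual}, $Q(\lambda)\ge\E c=1-\lambda+\gamma\P(\mathcal E)/2$.
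\end{proof}

\subsection*{Section \ref{sec:finite} Proofs}

\begin{proof}[Proof of Theorem \ref{thm:finite}(a)]
Take Nash equilibria with $N\to\infty$ whose deviation rates tend to $\overline\lambda$. Write each agent's action as a function of an independent private seed and her ordered past observations. Let $f^N_t(\omega)$ be the population average of the probability of deviating at $t$ after observations $\omega$. There are finitely many $\omega$ for each $t$. So along a subsequence $f^N_t\to f_t$ for every $t$, and $f_t\in[\eps,1]$.

Define $\lambda^N_t$ recursively as the mean of $f^N_t$ when observations are independent, with deviation probability $\lambda^N_s$ in each period $s<t$. Then $\lambda^N_t\to\lambda_t$, where $\lambda_t$ is defined in the same way from $f_t$. We show that $\E\Lambda_t\to\lambda_t$ and that eq.~\ref{eq:ic} holds. Lemma \ref{lem:account} then completes the proof. Implied constants may depend on $t$.

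\textbf{Concentration:} Attach an independent uniform variable to each observation. In the real game a period-$s$ observation shows a deviation if its variable is below $\Lambda_s$. In an ideal game it does so if the variable is below $\lambda^N_s$. Ideal agents are independent, so their deviation share at $t$ has mean $\lambda^N_t$ and variance at most $1/N$.

Given the past, period-$s$ observations differ between the two games independently, each with probability $|\Lambda_s-\lambda^N_s|$. The number that differ, divided by $N$, thus has $L^2$ norm at most $b\|\Lambda_s-\lambda^N_s\|_2+\sqrt{b/N}$. Agents whose observations all agree act alike in the two games. By induction,
\begin{equation}\label{eq:conc}
\E(\Lambda_t-\lambda^N_t)^2=O(1/N).
\end{equation}
The same holds if one agent changes her strategy. In either case, any given agent's real and ideal observations up to a fixed date agree with probability $1-o(1)$, uniformly over agents.

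\textbf{Smoothness:} If $\lambda_t=1$, both sides of eq.~\ref{eq:ic} vanish. So fix $t$ with $\lambda_t\in[\eps,1)$. Condition on the seeds, all observations before $t$, and the period-$t$ sample sizes. Let $x\in\{0,1\}^n$, with $n\le bN$, list everyone's period-$t$ observations. Let $\psi(x)$ be the conditional expectation of $\sum_{s>t}\delta^{s-t}X_s$. Let $\Phi(p)$ be the mean of $\psi$ when the coordinates of $x$ are i.i.d.\ Bernoulli$(p)$. The following bounds are uniform in the conditioning.

Couple two runs with the same uniform variables. If the histories of $k$ agents differ, then on average at most $\beta k$ observations differ in that period. So changing one coordinate of $x$ changes the expectation of $X_s$ by at most $\min\{(1+\beta)^{s-t},N\}$. It changes $\psi$ by $o(N)$, and hence $\Phi'=o(N^2)$ on $[0,1]$.

Split $\psi$ into its first $T$ terms and the rest. Each coordinate changes the first part by at most a constant $C_T$, so that part has variance at most $nC_T^2$ \citep{ES81}. The rest lies between $0$ and $N\delta^T/(1-\delta)$. Since $T$ is arbitrary, $\psi$ has standard deviation $o(N)$, uniformly in $p$. With $z_k=(x_k-p)/(p(1-p))$,
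\[
\Phi'(p)=\E\Big[(\psi-\Phi(p))\sum_kz_k\Big],\qquad
\Phi''(p)=\E\Big[(\psi-\Phi(p))\sum_{k\ne l}z_kz_l\Big].
\]
On a closed interval in $(0,1)$ with $\lambda_t$ in its interior, the two sums have $L^2$ norms $O(\sqrt N)$ and $O(N)$. By Cauchy--Schwarz, $\Phi'=o(N^{3/2})$ and $\Phi''=o(N^2)$ there.

By eq.~\ref{eq:conc}, both $\Lambda_t$ and $\Lambda_t+1/N$ lie in this interval except with probability $O(1/N)$. On the exceptional event we use the bound $\Phi'=o(N^2)$. Setting $v=\Phi'(\Lambda_t)/N$, we get
\begin{align}
\E[\Lambda_tv]&=\lambda^N_t\,\E v+o(1),\label{eq:v1}\\
\E\big[(1-\Lambda_t)\big(\Phi(\Lambda_t+1/N)-\Phi(\Lambda_t)\big)\big]&=(1-\lambda^N_t)\,\E v+o(1).\label{eq:v2}
\end{align}

\textbf{Contributors:} Let a normal agent $i$ deviate at $t$, and otherwise use the same functions of her seed and observations. By the concentration step and discounting, her own expected discounted later deviations change by $o(1)$. Equilibrium therefore requires
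\[
\E\Big[(1-d_{i,t})\Big(1-\alpha-\alpha\big(\Phi(\Lambda_t+1/N)-\Phi(\Lambda_t)\big)\Big)\Big]\le o(1).
\]
This is trivially true for bad actors. Averaging over all agents and using eq.~\ref{eq:v2} gives $\alpha\E v\ge1-\alpha-o(1)$.

\textbf{Observers:} Let agent $j$ treat her $k$th period-$t$ observation, if she has one, as a contribution. This cannot benefit a normal agent, and it changes nothing for a bad actor. Sum the effects of these separate changes over $j$ and $k$, and divide by $N$.

The derivative $\Phi'$ is the sum over coordinates of the mean effect of switching that coordinate. So the resulting reduction in $\E\sum_{s>t}\delta^{s-t}X_s$ is exactly $\E[\Lambda_tv]$. By the concentration step and eq.~\ref{eq:score}, the reduction in the agent's own discounted deviations converges to
\[
\frac{1}{1-\lambda_t}\sum_{s>t}\delta^{s-t}\,\E[f_s(K_t-\lambda_tB_t)].
\]
Equilibrium requires this to be at least $\limsup_N\alpha\E[\Lambda_tv]$. By eq.~\ref{eq:v1} and the contributors' constraint, that is at least $(1-\alpha)\lambda_t$. This is eq.~\ref{eq:ic}.
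\end{proof}

\subsection*{Section \ref{sec:signals} Proofs}

The rest of the Appendix proves Theorem \ref{thm:signals}(b).

\paragraph{Constants} The series $\alpha\big(1+\sum_{n\ge1}\delta^n\beta(1+\beta)^{n-1}\big)$ either diverges or equals $\alpha/\big(1-\frac{\beta\delta}{1-\delta}\big)>1$. So we can choose an integer $H$ and $h\in(0,1)$ with
\[
v_0:=\alpha(1-h)^H\Big(1+\sum_{n=1}^H\delta^n\beta(1+\beta)^{n-1}\Big)>1.
\]
Choose an integer $T>2/h$. By continuity there is $\varphi\in(1-h,1)$ with
\begin{equation}\label{eq:phi}
\sum_{k=1}^T\frac h2(1-h)^{k-1}\varphi^{-k}\ge1.
\end{equation}
For $L>H+T$ put $\eta=L^{-2}$ and $\chi=8(1-h)^{L-H-T}/(\eta\varphi^L)$. Since $\chi\to0$ as $L\to\infty$, we can fix $L$ so that
\begin{equation}\label{eq:L}
\eta\le\tfrac18,\qquad\beta\eta L(1+\beta)^T\le\tfrac12,\qquad v_1:=\alpha(1+2\beta\eta)^L<1,\qquad v_0(1-\chi)>1.
\end{equation}
Finally let $p=\Gamma\eps$. We will take $\Gamma$ large, then $\eps$ small, and then $N$ large.

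\paragraph{The device} The \textbf{schedule} begins with a full amnesty. In each later period an amnesty occurs with probability $h$, or with certainty if $L$ periods have passed since the last one. An amnesty that comes more than $T$ periods after the last one is \textbf{full}. Any other is full or \textbf{partial} with equal probability. At a full amnesty the device secretly draws a new uniform set $U$ of $\lfloor\eta N\rfloor$ agents. Full amnesties are announced to everyone, and partial amnesties to everyone outside $U$. The message is the same in both cases.

In each period with no collapse in progress, a \textbf{collapse} starts with probability $p$, independently of the schedule. A collapse that starts at $u$ occupies periods $u,\dots,u+L$, and runs as follows.
\begin{itemize}
\item Period $u$'s scheduled announcements are made as usual.
\item The \textbf{exempt} agents are those in $U$ or in a fresh uniform set of $\lfloor\eta N\rfloor$ agents. All others are ordered to deviate in every period of the collapse.
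\item No amnesty is announced in periods $u+1,\dots,u+L$. An exempt agent who is scheduled to hear one is instead ordered to deviate from then until the collapse ends.
\item At $u+L+1$ the schedule restarts with a full amnesty.
\end{itemize}
Unless we say ``scheduled'', an amnesty means one that is announced.

\paragraph{Chains} A \textbf{step} leads from $(j,s)$ to $(j',s')$ if $s<s'\le s+L$, agent $j'$ sampled $j$ in period $s$, she heard no amnesty in $(s,s']$, and she has no order at $s'$. A \textbf{chain} is a sequence of zero or more consecutive steps. Chains depend only on the device and the sampled identities.

\begin{lem}\label{lem:chain}
There are $C_0$ and $\zeta<1$, independent of $\Gamma$, $\eps$ and $N$, such that for every realization of the device the expected number of chains from $(j,s)$ to period $t$ is at most $C_0\zeta^{t-s}$.
\end{lem}
\begin{proof}
The expected number of steps from a given point to a given later period is at most $\beta$. It is at most $\beta\eta$ if the step crosses an amnesty, and zero if it crosses a full one. Successive steps use samples from different periods, so these bounds multiply.

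Cut a chain after each crossing step. Every piece but the last starts between two amnesties of which the second is partial, so these are at most $T$ periods apart. Such a piece spans at most $T+L$ periods. The expected number of such pieces from a given point is at most $(1+\beta)^T\beta\eta L\le1/2$. The last piece crosses no amnesty, so it spans at most $2L$ periods. Chains with $k$ crossing steps thus span at most $k(T+L)+2L$ periods, and their expected number is at most $2^{-k}(1+\beta)^{2L}$. Summing over the $k$ for which the span can reach $t-s$ gives the bound.
\end{proof}

Suppose everyone follows the strategy. A full amnesty follows every collapse, so each deviation outside a collapse ends a chain that starts at a bad actor. Therefore
\[
\E\Lambda_t\le\frac{C_0}{1-\zeta}\,\eps+(L+1)\Gamma\eps ,
\]
which is the required bound.

It remains to check incentives. Fix a normal agent $i$, and treat her past actions as a given sequence, which need not follow the strategy. The next lemma says that no history can convince her that deviation is widespread outside a collapse.

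\begin{lem}\label{lem:belief}
There is $C_1$, independent of $\Gamma$, $\eps$ and $N$, such that for fixed $\eps\le1/4$,
\[
\P(\Lambda_s>C_1\eps\mid\text{the device's realization, $i$'s observations before }s)\to0\quad\text{as }N\to\infty.
\]
The convergence is uniform over realizations, periods $s$ outside a collapse, and $i$'s actions and possible observations.
\end{lem}
\begin{proof}
Choose $n$ with $\zeta^n\le\eps$. Consider the window that ends at $s$ and begins at the later of the last full amnesty and the last amnesty (if any) at or before $s-n-L$. It contains no collapse and has length at most $n+2L$.

Call a point $(j,s')$ in the window a source if $j$ is a bad actor, or $j=i$, or $s'<s-n$. Let $\widehat\Lambda$ be the share of agents $j$ for which $(j,s)$ ends a chain from a source. Tracing each deviation backwards shows that $\Lambda_s\le\widehat\Lambda$. Given the device, $\widehat\Lambda$ is independent of all samples before the window. By Lemma \ref{lem:chain}, $\E\widehat\Lambda\le C_1\eps/2$ for large $N$, where $C_1=6C_0/(1-\zeta)$.

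Whether $j$ is counted in $\widehat\Lambda$ is decided by exploring samples backwards from $(j,s)$ through the window. The number of agents involved is bounded independently of $N$. The explorations from two different agents can be coupled with independent ones unless they meet, which has probability $O(1/N)$. So $\widehat\Lambda$ has variance $O(1/N)$, and $\P(\widehat\Lambda>C_1\eps)=O(1/N)$.

Next, given the device and all earlier samples, every sequence of observations by $i$ in the window with feasible sample sizes has probability at least some $c(\eps)>0$. Indeed, she sees a deviation if she draws a bad actor. She sees a contribution if she draws a normal agent outside $U\cup\{i\}$ whose draws since the last amnesty, and theirs in turn, all land on such agents. These requirements concern a bounded number of draws, and each is met with probability at least $\eps/2$.

Conditioning on her observations thus multiplies the bound $O(1/N)$ by at most $1/c(\eps)$.
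\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:signals}(b)]
By the one-shot deviation principle, it suffices to compare $i$'s two actions at each reachable history $\mathcal H$, at date $t$, when she follows the strategy afterwards.

Couple the two continuations. The strategy is monotone in observations, so switching her action from contributing to deviating only adds deviations. Each added deviation ends a chain from $(i,t)$. Let $V$ be $\alpha$ times the discounted number of added deviations, including the first. By Lemma \ref{lem:chain}, its expectation given the device and all earlier samples is at most $\overline V:=C_0/(1-\zeta)$. The expected number of steps from a given point to agent $i$ is at most $\beta L/N$, so her own added later deviations have expectation $O(1/N)$. Her gain from deviating is therefore
\[
1-\E[V\mid\mathcal H]+O(1/N).
\]
We show that $\E[V\mid\mathcal H]$ is on the correct side of $1$, with a margin independent of $\mathcal H$ and $N$.

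\textbf{After an order:} If a collapse is in progress at $t$, steps can end only at the exempt agents, of whom there are at most $2\eta N$. No chain outlasts the collapse. So the conditional expectation of $V$ is at most $\alpha(1+2\beta\eta)^L=v_1<1$. An agent with an order knows that a collapse is in progress, and strictly prefers to deviate.

\textbf{Beliefs without an order:} Now suppose she has no order at $t$. Let $a$ be the date of the last amnesty she heard, and put $t_0=\max\{a,t-L\}$. We condition throughout on her sample sizes before $t$, which are independent of the device.

Her messages reveal that no amnesty was scheduled for her in $(a,t]$, and that one of the following events holds:
\begin{itemize}
\item $\mathcal N$: no collapse started in $[a,t]$;
\item $\mathcal C_u$, for some $u\in[t_0,t]$: a collapse started at $u$, and she is exempt.
\end{itemize}
Fix any compatible realization of the device before $a$ and of the schedule on $[a,t]$. For small $\eps$, the prior odds of $\mathcal C_u$ against $\mathcal N$ lie in $[p\eta/2,\,2p]$. Play before $u$ has the same law under both events. So the posterior odds are the prior odds times the likelihood ratio of her observations in $[u,t-1]$, given her earlier ones. The bounds on these odds below hold for each such realization, and hence also on average.

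\textbf{She saw a deviation in $[t_0,t-1]$:} Let $u$ be the first such period. Under $\mathcal N$, Lemma \ref{lem:belief} bounds the likelihood by $2bC_1\eps$.

Under $\mathcal C_u$, let $G$ be the set of normal agents in $U\setminus\{i\}$ whom the strategy tells to contribute at $u$. This set would be the same under $\mathcal N$. So by Lemma \ref{lem:belief}, $|G|\ge\eta N/2$ with conditional probability at least $1/2$. No full amnesty is scheduled in $(u,t]$, so members of $G$ receive no orders up to $t$.

She sees a deviation if she draws a non-exempt agent. She sees a contribution if she draws a member of $G$ whose draws since $u$, and theirs in turn, all land in $G$. These requirements concern at most $n_0=(1+b)^L$ draws, so the likelihood is at least $\frac12(\eta/2)^{n_0}$. The posterior odds of a collapse are therefore at least
\[
\frac{\Gamma\eps\eta}{2}\cdot\frac{(\eta/2)^{n_0}}{4bC_1\eps}=\Gamma\,\frac{(\eta/2)^{n_0+1}}{4bC_1}.
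\]
Fix $\Gamma$ so large that this implies $\overline V\,\P(\mathcal N\mid\mathcal H)\le(1-v_1)/2$. Then $\E[V\mid\mathcal H]\le(1+v_1)/2<1$, and she strictly prefers to deviate.

\textbf{She saw no deviation in $[t_0,t-1]$:} Under $\mathcal N$, Lemma \ref{lem:belief} shows that the likelihood of her observations in $[u,t-1]$ is at least $1/2$ for small $\eps$. So $\P(\mathcal N\mid\mathcal H)\ge1-4(L+1)p$.

Call $t$ \textbf{late} if no amnesty is scheduled in $(t-L+H,t]$. We claim that
\begin{equation}\label{eq:late}
\P(\text{late}\mid\mathcal H,\mathcal N)\le\chi .
\end{equation}
Let $w_n$ be the probability that no full amnesty is scheduled in the $n$ periods after an amnesty. For $n<T$ we have $w_n\ge(1-h)^T$. For $n\ge T$ we have $w_n\ge\sum_{k=1}^T\frac h2(1-h)^{k-1}w_{n-k}$. By eq.~\ref{eq:phi} and induction, $w_n\ge(1-h)^T\varphi^n$.

On $\mathcal N$ there is an amnesty in $[t_0,t]$. Let $\tau$ be the first. Condition on $\tau$, on the device before $\tau$, on her history before $\tau$, and on whether she heard the amnesty at $\tau$. If $\tau>a$, she missed it, so $i\in U$. If $\tau=a$, she heard it, so it is full with probability at least $1/2$, in which case $U$ is redrawn. Either way $i\in U$ with probability at least $\eta/4$.

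Given this, she is scheduled to hear nothing in $(\tau,t]$ with probability $w_{t-\tau}\ge(1-h)^T\varphi^L$. Given that too, with probability at least $1/2$ no collapse starts in $[\tau,t]$ and she sees no deviation in $[\tau,t-1]$, by Lemma \ref{lem:belief}. So the rest of $\mathcal H$, together with $\mathcal N$, has probability at least $\eta(1-h)^T\varphi^L/8$. Under the same conditioning, $t$ is late with probability at most $(1-h)^{L-H}$. The ratio of these bounds is $\chi$, which proves eq.~\ref{eq:late}.

Finally, suppose that $\mathcal N$ holds, $t$ is not late, and $\Lambda_t\le C_1\eps$. By the above and Lemma \ref{lem:belief}, this has posterior probability at least $1-\chi-O(\eps)$ for large $N$. No amnesty is forced in the next $H$ periods. So with probability $(1-h)^H(1-p)^H$ the device sends no message in them.

In that event, take $n\le H$ and an agent $j\ne i$ who contributes at $t$. Consider the tree formed by $j$'s draws in periods $t,\dots,t+n-1$, the earlier draws since $t$ of each agent so drawn, and so on. It has at most $(1+b)^H$ nodes. Generate its shape first, as if all its agents were distinct. The expected number $g_n$ of period-$t$ draws satisfies $g_n=\beta+\beta\sum_{k=1}^{n-1}g_k$, so $g_n=\beta(1+\beta)^{n-1}$.

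For each period-$t$ draw, with probability at least $(1-O(\eps))/N$ it lands on $i$ while all other draws land on distinct agents outside $\{i,j\}$ who contribute at $t$. These events are disjoint. On each of them, $j$ deviates at $t+n$ if and only if $i$ deviates at $t$. Summing over $j$ and $n$ gives
\[
\E[V\mid\mathcal H]\ge v_0(1-\chi)-O(\eps).
\]
By eq.~\ref{eq:L} this exceeds $1$ for small $\eps$, and she strictly prefers to contribute.
\end{proof}

\end{document}
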